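\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pt}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\dw}{\downarrow}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\rwstar}{\stackrel{*}{\rightharpoonup}}
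\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the phase-field approximation of size-mass energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambolle, Ferrari and Merlet showed that a family of functionals of
Ambrosio--Tortorelli type $\Gamma$-converges to a size-mass energy on $k$-currents
with prescribed boundary. We give a short proof of their theorem in every dimension
and codimension. A single inequality on slices yields both the rectifiability of the
limit and the sharp lower bound, without blow-up or covering arguments. The recovery
sequence is a convolution with an explicit boundary corrector. The density of
polyhedral currents with fixed boundary, for which the original proof relies on a
separate article, is proved here by rounding the coordinates one at a time.
\end{abstract}

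\section{Introduction}\label{sec:intro}

Fix integers $1\le k\le n-1$, a bounded convex open set $\Om\subset\R^n$, and a
polyhedral $k$-current $\s_0$ whose boundary is compactly supported in $\Om$. We are
concerned with real rectifiable $k$-currents $\s=(m,\nu,\Sigma)$, with multiplicity
$m>0$, orientation $\nu$ and carrier $\Sigma\subset\ov\Om$, and with problems of the form
\[
\text{minimize}\quad M_f(\s):=\int_\Sigma f(m)\di\Ha^k
\qquad\text{subject to}\quad \pt\s=\pt\s_0\ \text{ in }\R^n .
\]
For $k=1$ the constraint prescribes finitely many sources and sinks, and this is a
branched transport problem. When $f$ is constant on $(0,\infty)$ one gets Steiner-type
problems and, for $k>1$, the Plateau problem for size. Diffuse approximations of
branched transport were introduced in~\cite{OS}. Approximations in the spirit of
Ambrosio and Tortorelli~\cite{AT} were obtained in the plane in~\cite{CFM0,FRW}, and for
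all $k$ and $n$ by Chambolle, Ferrari and Merlet~\cite{CFM}. Our purpose is to simplify
the proof of this last result.
\medskip

We recall the setting. Put $d=n-k$, fix $p>d$ and $a\ge0$, and let $\eta=a\eps^{d+1}$. Let
$\rho$ be a standard mollifier supported in the unit ball, and
$\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. The class $X_\eps$ consists of the pairs
$(\s,u)\in L^1(\Om,\Lambda_k\R^n)\times W^{1,p}(\Om,[\eta,1])$ such that
\[
u=1\ \text{ on }\pt\Om,\qquad \pt\s=\rho_\eps*\pt\s_0\ \text{ in }\R^n .
\]
We always extend $\s$ by $0$ and $u$ by $1$ outside $\Om$. For $(\s,u)\in X_\eps$ set
\begin{equation}\label{eq:Feps}
\F_{\eps,a}(\s,u):=\int_\Om\left[\eps^{p-d}|\nb u|^p+\frac{(1-u)^2}{\eps^d}
+\frac{u|\s|^2}{\eps}\right]\di x .
\end{equation}
The class $X$ consists of the pairs $(\s,1)$ with $\s$ rectifiable, supported in
$\ov\Om$, and $\pt\s=\pt\s_0$. On $X$ we set $\F_a(\s,1):=M_f(\s)$. The cost $f=f_a$ is
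given by $f(0)=0$ and, for $m>0$, by
\begin{gather}
f(m):=\inf_{r>0}\left\{\frac{a\,m^2}{\om_dr^d}+\om_dr^d+d\,\om_d\,q(r)\right\},
\label{eq:f}\\
q(r):=\inf\left\{\int_r^\infty t^{d-1}\left[|v'|^p+(1-v)^2\right]\di t\ :\
v(r)=0,\ \lim_{t\to\infty}v(t)=1\right\},\notag
\end{gather}
where $\om_d$ is the volume of the unit ball of $\R^d$.\footnote{In the arXiv version
of~\cite{CFM} the coefficient of $q$ is printed as $(d-1)\om_d$. It enters there through
polar coordinates, as the area of the unit sphere, and must be read $d\,\om_d$. With the
printed value the cost would vanish for $d=1$, $a=0$.}
Both functionals are extended by $+\infty$ to the rest of
$\MM(\ov\Om,\Lambda_k\R^n)\times L^2(\Om)$. In this space, $(\s_\eps,u_\eps)\to(\s,u)$
means that $\s_\eps\rwstar\s$ as measures and $u_\eps\to u$ in $L^2$. Throughout, $\eps$
runs along an arbitrary sequence decreasing to $0$.

The first statement is the equicoercivity of the family.

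\begin{theorem}\label{thm:comp}
Let $a>0$. Every sequence with $\sup_\eps\F_{\eps,a}(\s_\eps,u_\eps)<\infty$ has a
subsequence converging to an element of $X$.
\end{theorem}

The next two say that $\F_{\eps,a}$ $\Gamma$-converges to $\F_a$.

\begin{theorem}\label{thm:liminf}
Let $a\ge0$. If $(\s_\eps,u_\eps)\to(\s,u)$, then
$\liminf_{\eps\dw0}\F_{\eps,a}(\s_\eps,u_\eps)\ge\F_a(\s,u)$.
\end{theorem}

\begin{theorem}\label{thm:limsup}
Let $a\ge0$. Every pair $(\s,u)$ is the limit of a sequence $(\s_\eps,u_\eps)$ with
$\limsup_{\eps\dw0}\F_{\eps,a}(\s_\eps,u_\eps)\le\F_a(\s,u)$.
\end{theorem}

These are Theorems~4.1 and~4.2 of~\cite{CFM} and, for $k=1$, its Theorems~1.1--1.3. The
original proof studies the asymptotics of two auxiliary problems in a ball. It then
obtains rectifiability by a density estimate and a covering argument, and the lower bound
by a second local analysis and a second covering. Its upper bound rests on the
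approximation theorem of~\cite{CFM2}.

We use instead a formula for $f$ that involves no symmetry. Once truncated and rescaled,
every slice of $u_\eps$ is a competitor in that formula. This gives an inequality at
fixed $\eps$, whose limit (Lemma~\ref{lem:slice}) contains both rectifiability and the
lower bound. For the upper bound we convolve each simplex with its own kernel and restore
the boundary by Cartan's formula. To reach polyhedral currents, we observe that rounding
one coordinate does not increase, on average, the energy measured with the $\ell^1$ norm
of the orientation. The only result we quote beyond textbook material is White's
rectifiable slices theorem, a corollary of which is also used in~\cite{CFM}.

Several ingredients come from earlier work. The mass bound, the two uses of the
Cauchy--Schwarz inequality in Lemma~\ref{lem:slice} and the shape of the recovery
profiles are taken from~\cite{CFM}. Slicing is a classical route to lower
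bounds~\cite{Braides}; it is applied to planar phase fields in~\cite{FRW} and to $M_f$
in~\cite{DH,CDMS}. Proposition~\ref{prop:poly} is due to Chambolle, Ferrari and
Merlet~\cite{CFM2}, from whom we also borrow two devices: adding the mass to the cost,
and repairing the boundary by a second deformation. Lemma~\ref{lem:def} is a variant of
the deformation theorems of Federer--Fleming~\cite{FF} and White~\cite{W1}. Deforming two
groups of variables in turn, and the $\ell^1$ (or coordinate slicing) mass, both appear in
work of Goldman and Merlet~\cite{GM}.
\medskip

\noindent\textbf{Structure of the paper:} Section~\ref{sec:prel} collects standard facts
on currents and states two auxiliary propositions. Section~\ref{sec:main} proves the three
theorems, and Section~\ref{sec:disc} comments on the topology and on the case $a=0$. The
auxiliary propositions are proved in Appendices~\ref{app:cost} and~\ref{app:poly}.

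\section{Preliminaries and notation}\label{sec:prel}

We write $|B|$ for the Lebesgue measure of a set $B$, and $B_r$ for the open ball of
radius $r$ about the origin. The letter $C$ denotes constants independent of $\eps$.

\subsection{Currents}
Our references are~\cite[Chapter~4]{Fed} and~\cite[Chapter~6]{Simon}. All currents have
real coefficients and compact support. We give $\Lambda_k\R^n$ its Euclidean structure and
identify a current $T$ of finite mass $M(T)$ with a $\Lambda_k\R^n$-valued measure. Such
a current is \emph{normal} if $M(\pt T)<\infty$. It is \emph{rectifiable}, written
$T=(m,\nu,\Sigma)$, if $T=m\nu\,\Ha^k\restr\Sigma$ with $\Sigma$ countably
$k$-rectifiable, $m>0$, and $\nu$ a unit simple $k$-vector field tangent to $\Sigma$. It
is \emph{polyhedral} if it is a finite linear combination of oriented simplices
$\cur\Delta$. The boundary of a $0$-current is $0$.

Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing, subadditive and lower semicontinuous,
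with $g(0)=0$. Two rectifiable sets have the same tangent plane almost everywhere on their
intersection, so $M_g(S+T)\le M_g(S)+M_g(T)$. If $h$ is smooth and $T=(m,\nu,\Sigma)$,
then $h_\#T$ is rectifiable, and its multiplicity is a signed sum of values of $m$ over
the fibres of $h$. The area formula therefore gives
\begin{equation}\label{eq:push}
M_g(h_\#T)\le\int_\Sigma g(m)\,|(\Lambda_kDh)\nu|\di\Ha^k .
\end{equation}
For smooth $h:[0,1]\times\R^n\to\R^n$ we have the homotopy formula
\begin{equation}\label{eq:hom}
\pt h_\#(\cur{0,1}\times T)+h_\#(\cur{0,1}\times\pt T)=h(1,\cdot)_\#T-h(0,\cdot)_\#T .
\end{equation}

\subsection{Slices}\label{ssec:slices}
Given a unit simple $k$-vector $\xi$, choose orthonormal coordinates
$x=(y,z)\in\R^k\times\R^d$ with $\xi=e_1\wedge\dots\wedge e_k$. The $0$-dimensional slices
of a normal $k$-current $T$ in the direction $\xi$ are signed measures $T_y$ on
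$\{y\}\times\R^d$, defined for a.e.\ $y$, such that
\begin{equation}\label{eq:disint}
\langle T,\xi\rangle=\int_{\R^k}T_y\di y,\qquad \int_{\R^k}M(T_y)\di y\le M(T),
\end{equation}
see~\cite[4.3.2]{Fed}. If $T=(m,\nu,\Sigma)$, then $T_y=\sum\pm m(x)\delta_x$ for a.e.\ $y$,
the sum running over $x\in\Sigma\cap(\{y\}\times\R^d)$. The converse is the rectifiable
slices theorem of White~\cite{W2}, found independently by Ambrosio and Kirchheim~\cite{AK}.

\begin{theorem}\label{thm:white}
Let $T$ be a normal $k$-current. If, in each direction $\xi$, almost every slice $T_y$ is
a countable combination of Dirac masses, then $T$ is rectifiable.
\end{theorem}

We also slice by hyperplanes. Let $T=(m,\nu,\Sigma)$, fix a coordinate $x_i$, and write
$\nu=\nu'+e_i\wedge\nu''$, where $\nu'$ and $\nu''$ do not involve $e_i$. The coarea
factor of $x_i$ on $\Sigma$ is $|\nu''|$. For a.e.\ $b\in\R$ the slice
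$\langle T,x_i,b\rangle:=(m,\nu''/|\nu''|,\Sigma\cap\{x_i=b\})$ is a rectifiable current,
and if $T$ is normal then~\cite[\S28]{Simon}
\begin{equation}\label{eq:hyper}
\pt(T\restr\{x_i<b\})=(\pt T)\restr\{x_i<b\}+\langle T,x_i,b\rangle .
\end{equation}

\subsection{The reduced problem and polyhedral approximation}
Let $\W$ be the set of continuous, compactly supported $w\in W^{1,p}(\R^d,[0,1])$ such
that $|\{w=1\}|>0$, and put
\[
J(w):=\int_{\R^d}\left[|\nb w|^p+w^2\right]\di z,\qquad \kappa:=\inf_{\W}J .
\]

\begin{proposition}\label{prop:cost}
For $m>0$,
\begin{equation}\label{eq:cost}
f(m)=\inf_{w\in\W}\left\{J(w)+\frac{a\,m^2}{|\{w=1\}|}\right\}\ \ge\ \kappa\ >\ 0 .
\end{equation}
The function $f$ is nondecreasing, subadditive and lower semicontinuous on $[0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:poly}
Let $(\s,1)\in X$ with $M_f(\s)<\infty$. There are polyhedral currents $P_j$ supported in
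$\Om$ such that $\pt P_j=\pt\s_0$, $\sup_jM(P_j)<\infty$, $P_j\rwstar\s$ and
$\limsup_jM_f(P_j)\le M_f(\s)$.
\end{proposition}

\section{The $k$-dimensional problem}\label{sec:main}

\subsection{Compactness and rectifiability}
Consider a sequence with $\F_{\eps,a}(\s_\eps,u_\eps)\le E<\infty$, and denote by $e_\eps$
the integrand in~\eqref{eq:Feps}. Since $\int(1-u_\eps)^2\le E\eps^d$, we have
$u_\eps\to1$ in $L^2$. Suppose that
\begin{equation}\label{eq:H}
\s_\eps\rwstar\s\qquad\text{and}\qquad e_\eps\di x\rwstar\mu
\qquad\text{as measures on }\ov\Om .
\end{equation}
Then $\sup_\eps M(\s_\eps)<\infty$ by the uniform boundedness principle, and
$\pt\s=\pt\s_0$. In particular $\s$ is normal. The following estimate holds for all
$a\ge0$.

\begin{lemma}\label{lem:slice}
Assume~\eqref{eq:H}. For every direction $\xi$ and every Borel set $B\subset\R^n$,
\[
\int_{\R^k}f(|\s_y(B)|)\di y\le\mu(B).
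\]
\end{lemma}

\begin{proof}
Let $U\supset B$ be open, let $\vhi,\chi\in C_c^\infty(U,[0,1])$ with $\chi=1$ on
$\supp\vhi$, and let $s\in(0,1)$. With $\theta_\eps=\langle\s_\eps,\xi\rangle$, consider
the fluxes
\[
G_\eps(y):=\int_{\R^d}\vhi\,\theta_\eps\di z,\qquad
\widetilde G_\eps(y):=\int_{\R^d}\vhi\,\theta_\eps\,\ind_{\{u_\eps\le s\}}\di z .
\]

\noindent\textit{Step 1. (The fluxes converge in $L^1$.)}
For $\psi\in C_c^\infty(\R^k)$, test $\pt\s_\eps$ against the form
$\vhi(x)\psi(y)\,\mathrm{d}y_2\wedge\dots\wedge\mathrm{d}y_k$. This gives
\[
\left|\int G_\eps\,\pt_1\psi\di y\right|
\le\|\psi\|_\infty\big(\|\nb\vhi\|_\infty M(\s_\eps)+M(\pt\s_0)\big),
\]
and the same holds for the other derivatives. So the $G_\eps$, which are supported in a
fixed compact set, are bounded in $BV(\R^k)$ and precompact in $L^1$. By~\eqref{eq:disint}
their limit is $y\mapsto\s_y(\vhi)$. The $\widetilde G_\eps$ have the same limit, because
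the Cauchy--Schwarz inequality gives
\[
\|G_\eps-\widetilde G_\eps\|_{L^1}\le\int_{\{u_\eps>s\}}|\s_\eps|\di x
\le\left(\eps E|\Om|/s\right)^{1/2}.
\]

\noindent\textit{Step 2. (Each slice provides a competitor.)}
For a.e.\ $y$, the function $u_\eps(y,\cdot)$ belongs to $W^{1,p}_{\rm loc}(\R^d)$, hence
is continuous. Fix such a $y$ with $\widetilde G_\eps(y)\ne0$. Then
$V:=\{z:\vhi(y,z)>0,\ u_\eps(y,z)\le s\}$ has positive measure. The function
\[
w(z):=\min\left\{\chi(y,\eps z),\ \frac{1-u_\eps(y,\eps z)}{1-s}\right\}
\]
equals $1$ on $V/\eps$, so $w\in\W$. By the Cauchy--Schwarz inequality and the bound
$u_\eps\ge a\eps^{d+1}$,
\[
\frac{a\,\widetilde G_\eps(y)^2}{|\{w=1\}|}
\le\frac{a\eps^d}{|V|}\left(\int_V|\theta_\eps|\di z\right)^2
\le\int_V\frac{u_\eps|\s_\eps|^2}{\eps}\di z .
\]
A change of variables gives
\[
J(w)\le\frac1{(1-s)^{p+2}}\int_{\{\chi>0\}}
\left[\eps^{p-d}|\nb u_\eps|^p+\frac{(1-u_\eps)^2}{\eps^d}\right]\di z
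+\eps^{p-d}\int_{\R^d}|\nb\chi|^p\di z .
\]
Adding these and using~\eqref{eq:cost}, we obtain
\begin{equation}\label{eq:pointwise}
f(|\widetilde G_\eps(y)|)\le\frac1{(1-s)^{p+2}}\int_{\{\chi>0\}}e_\eps\di z
+\eps^{p-d}\int_{\R^d}|\nb\chi|^p\di z .
\end{equation}
This is trivially true when $\widetilde G_\eps(y)=0$.
\medskip

\noindent\textit{Step 3. (Passage to the limit.)}
Integrate~\eqref{eq:pointwise} in $y$, and let $\eps\dw0$ and then $s\dw0$. By Step~1,
Fatou's lemma and the lower semicontinuity of $f$,
\[
\int_{\R^k}f(|\s_y(\vhi)|)\di y\le\mu(\supp\chi)\le\mu(U).
\]
Now let $\vhi$ tend to $\ind_B$ in $L^1$ of the finite measure $\int|\s_y|\di y$. Then
$\s_y(\vhi)\to\s_y(B)$ in $L^1(\R^k)$, and Fatou's lemma applies again. We conclude by
taking the infimum over $U$.
\end{proof}

\begin{proposition}\label{prop:rect}
Assume~\eqref{eq:H}. Then $\s$ is rectifiable, say $\s=(m,\nu,\Sigma)$, and for every
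direction $\xi$ and every Borel set $B$,
\begin{equation}\label{eq:dir}
\int_{\Sigma\cap B}f(m)\,|\langle\nu,\xi\rangle|\di\Ha^k\le\mu(B).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal D_l$ be the partition of $\R^n$ into half-open dyadic cubes of side
$2^{-l}$. Summing Lemma~\ref{lem:slice} over the sets $B\cap D$ and using Fatou's lemma,
we get
\begin{equation}\label{eq:dyadic}
\int_{\R^k}\liminf_{l\to\infty}\sum_{D\in\mathcal D_l}f(|\s_y(B\cap D)|)\di y\le\mu(B).
\end{equation}
Take first $B=\R^n$. Every open ball meeting $\supp\s_y$ contains a dyadic cube $D$ with
$\s_y(D)\ne0$, and therefore such a cube in each later generation. Hence the integrand
in~\eqref{eq:dyadic} is at least $\kappa$ times the cardinality of $\supp\s_y$. Almost
every slice thus has finite support, and $\s$ is rectifiable by Theorem~\ref{thm:white}.

For general $B$, the integrand in~\eqref{eq:dyadic} is now the sum of $f(m(x))$ over the
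points $x\in\Sigma\cap B$ lying above $y$. The projection $x\mapsto y$ has Jacobian
$|\langle\nu,\xi\rangle|$ on $\Sigma$, so the area formula turns~\eqref{eq:dyadic}
into~\eqref{eq:dir}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Distinguishing the cases $u_\eps\ge1/2$ and $a\eps^{d+1}\le u_\eps<1/2$, we find
\[
2|\s_\eps|\le\frac{u_\eps|\s_\eps|^2}\eps+\frac\eps{u_\eps}
\le\frac{u_\eps|\s_\eps|^2}\eps+2\eps+\frac4a\,\frac{(1-u_\eps)^2}{\eps^d}.
\]
Hence
\begin{equation}\label{eq:mass}
M(\s_\eps)\le\left(\frac12+\frac2a\right)E+\eps|\Om| .
\end{equation}
So~\eqref{eq:H} holds along a subsequence, and $(\s,1)\in X$ by
Proposition~\ref{prop:rect}.
\end{proof}

\subsection{$\Gamma$-liminf inequality}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
We may assume that the lower limit is finite and, after extraction, that it is a limit
and that~\eqref{eq:H} holds. The limit is then $\mu(\R^n)$, and $(\s,u)\in X$ by
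Proposition~\ref{prop:rect}. Given $\beta>0$, partition $\Sigma$ into finitely many Borel
sets $B^i$ on which $\langle\nu,\xi_i\rangle\ge1-\beta$ for some unit simple $k$-vectors
$\xi_i$. Summing~\eqref{eq:dir} over $i$ gives $(1-\beta)M_f(\s)\le\mu(\R^n)$, and $\beta$
is arbitrary.
\end{proof}

\subsection{$\Gamma$-limsup inequality}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
If $\F_a(\s,u)=\infty$, a constant sequence will do. Otherwise we apply
Proposition~\ref{prop:poly}. Weak-$*$ convergence is metrizable on sets of bounded mass,
so a diagonal argument reduces the theorem to the following claim. If $P$ is polyhedral,
supported in $\Om$, with $\pt P=\pt\s_0$, and if $\beta>0$, then for small $\eps$ there
are $(\s_\eps,u_\eps)\in X_\eps$ converging to $(P,1)$ with
\begin{equation}\label{eq:claim}
\limsup_{\eps\dw0}M(\s_\eps)\le M(P),\qquad
\limsup_{\eps\dw0}\F_{\eps,a}(\s_\eps,u_\eps)\le M_f(P)+\beta .
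\end{equation}

Write $P=\sum_{j=1}^NT_j$ with $T_j=m_j\cur{\Delta_j}$, where $m_j>0$ and the $\Delta_j$ are
simplices with orientations $\nu_j$ which meet pairwise in dimension at most $k-1$. Let $Z$
be the union of their relative boundaries. Its open $r$-neighbourhood $Z_r$ has volume
$O(r^{d+1})$. By~\eqref{eq:cost} we can choose $w_j\in\W$ such that, with
$K_j=\{w_j=1\}$,
\begin{equation}\label{eq:wj}
\sum_j\Ha^k(\Delta_j)\left(J(w_j)+\frac{a\,m_j^2}{|K_j|}\right)\le M_f(P)+\beta .
\end{equation}
In formulas involving the index $j$, we use orthonormal coordinates $(y,z)$ in which
$\Delta_j\subset\R^k\times\{0\}$.
\medskip

\noindent\textit{Step 1. (The current.)}
Let $\phi^j$ be the uniform probability density on $\{|y|<1\}\times K_j$. The function
$\phi^j-\rho$ is bounded, compactly supported and has mean zero. It is therefore the
divergence of a bounded, compactly supported vector field $Y^j$ (integrate one variable at
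a time, as in the Poincar\'e lemma with compact supports). Set
$\phi^j_\eps=\eps^{-n}\phi^j(\cdot/\eps)$, $Y^j_\eps=\eps^{1-n}Y^j(\cdot/\eps)$, and
\[
\s^j_\eps:=\phi^j_\eps*T_j+\sum_{i=1}^ne_i\wedge(Y^j_{\eps,i}*\pt T_j),
\qquad \s_\eps:=\sum_j\s^j_\eps .
\]
If $\pt S=0$, the dual of Cartan's formula reads $\pt(e_i\wedge S)=-\pt S/\pt x_i$. Hence
\[
\pt\s^j_\eps=\phi^j_\eps*\pt T_j-(\operatorname{div}Y^j_\eps)*\pt T_j=\rho_\eps*\pt T_j,
\]
and $\pt\s_\eps=\rho_\eps*\pt\s_0$. The terms containing $Y^j_\eps$ have mass $O(\eps)$, so
$\s_\eps\rwstar P$ and $M(\s_\eps)\le M(P)+O(\eps)$. In any ball of radius $r$, the masses
of $T_j$ and $\pt T_j$ are at most $Cr^k$ and $Cr^{k-1}$. It follows that
\begin{equation}\label{eq:Linf}
|\s_\eps|\le C\eps^{-d}.
\end{equation}
Fix $L$ so large that all the $\phi^j$, $Y^j$ and $w_j$ are supported in balls $B_L$. Then
$\s^j_\eps$ is supported within distance $L\eps$ of $\Delta_j$, and
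\begin{equation}\label{eq:tube}
\s^j_\eps(y,z)=\frac{m_j\nu_j}{\eps^d|K_j|}\,\ind_{\Delta_j}(y)\,\ind_{K_j}(z/\eps)
\qquad\text{outside }Z_{L\eps}.
\end{equation}

\noindent\textit{Step 2. (The phase field.)}
Define
\[
w^0_\eps(x):=\min\left\{1,\big(L+1-\dist(x,Z)/\eps\big)_+\right\},\qquad
w^j_\eps(y,z):=\ind_{\Delta_j}(y)\,w_j(z/\eps),
\]
and put $w_\eps:=\max_{0\le j\le N}w^j_\eps$ and $u_\eps:=1-(1-\eta)w_\eps$. The jumps of
the $w^j_\eps$ lie in a compact subset of $Z_{L\eps}$, where $w_\eps=1$, so
$u_\eps\in W^{1,p}$. Thus $(\s_\eps,u_\eps)\in X_\eps$ for small $\eps$, and $u_\eps\to1$
in $L^2$. By~\eqref{eq:tube}, $u_\eps=\eta$ wherever $\s_\eps\ne0$.
\medskip

\noindent\textit{Step 3. (The energy.)}
At almost every point, $w_\eps$ and its gradient agree with those of one of the
$w^j_\eps$. The first two terms of~\eqref{eq:Feps} therefore contribute at most
\[
2\eps^{-d}|Z_{(L+1)\eps}|+\sum_j\Ha^k(\Delta_j)J(w_j)
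=O(\eps)+\sum_j\Ha^k(\Delta_j)J(w_j).
\]
The third term equals $a\eps^d\int|\s_\eps|^2$. The points within distance $L\eps$ of $Z$,
or of two different simplices, form a set of volume $O(\eps^{d+1})$. By~\eqref{eq:Linf},
this set contributes $O(\eps)$. Elsewhere at most one $\s^j_\eps$ is nonzero,
and~\eqref{eq:tube} gives a contribution of at most
$\sum_j\Ha^k(\Delta_j)\,a\,m_j^2/|K_j|$. Together with~\eqref{eq:wj}, this
proves~\eqref{eq:claim}.
\end{proof}

\section{Discussion of the results}\label{sec:disc}

For $a>0$, sequences of bounded energy have bounded mass by~\eqref{eq:mass}. The three
theorems then hold equally if $\s_\eps\to\s$ is understood in the sense of distributions.

For $a=0$ the convergence as measures, which includes a mass bound, cannot be weakened in
this way; such a bound is also assumed in~\cite[Section~3.1]{CFM}. Indeed, take $\s$ with
$\F_0(\s,1)<\infty$, and disjoint $(k+1)$-cubes $D_j\subset\Om$ of side $c\,2^{-j}$
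shrinking to a point. The currents $\s+\sum_{j\le N}2^{jk}\pt\cur{D_j}$ have bounded
energy $\F_0$ and converge, in the dual norm of $C^1(\ov\Om)$, to a current of infinite
mass. By Theorem~\ref{thm:limsup} and a diagonal argument, this current is a
distributional limit of a sequence with $\F_{\eps,0}$ bounded.

Finally, \eqref{eq:cost} shows that $f_a$ decreases to $f_0=\kappa\ind_{(0,\infty)}$ as
$a\dw0$. In particular $\F_0(\s,1)=\kappa\,\Ha^k(\Sigma)$ on $X$, the energy of the Steiner
and size Plateau problems.

\appendix
\section{The reduced problem}\label{app:cost}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Let $w\in\W$ and define $r$ by $\om_dr^d=|\{w=1\}|$. The symmetric decreasing
rearrangement $w^*$ equals $1$ on $\ov B_r$, so the profile of $1-w^*$ competes for
$q(r)$. By the P\'olya--Szeg\H{o} inequality,
\[
J(w)\ge J(w^*)\ge\om_dr^d+d\,\om_d\,q(r).
\]
Conversely, let $v$ compete for $q(r)$ with finite energy, extend it by $0$ on $[0,r]$, and
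let $s\in(0,1)$. The function $w(z)=\min\{1,(1-s-v(|z|))_+/(1-s)\}$ belongs to $\W$, equals
$1$ on $B_r$, and satisfies
\[
J(w)\le\om_dr^d+\frac{d\,\om_d}{(1-s)^p}
\int_r^\infty t^{d-1}\left[|v'|^p+(1-v)^2\right]\di t .
\]
Letting $s\dw0$, we see that the infima in~\eqref{eq:f} and~\eqref{eq:cost} agree.

Since $p>d$, Morrey's inequality gives $1=\sup w\le C(\|\nb w\|_{L^p}+\|w\|_{L^2})$ for
$w\in\W$. Hence $\kappa>0$. For $0<m\le m'$ we have $f(m)\le f(m')\le(m'/m)^2f(m)$, so $f$
is nondecreasing, continuous on $(0,\infty)$, and lower semicontinuous at $0$. For
subadditivity, translate competitors $w_1,w_2$ for $f(m_1),f(m_2)$ until their supports are
disjoint, and test $f(m_1+m_2)$ with $w_1+w_2$. With $V_i=|\{w_i=1\}|$, it remains to note
that $(m_1+m_2)^2/(V_1+V_2)\le m_1^2/V_1+m_2^2/V_2$.
\end{proof}

\section{Polyhedral approximation}\label{app:poly}

Put $g(m)=f(m)+m$, so that $M_g=M_f+M$. Let $\NN$ be the class of currents $T$, of any
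dimension, such that $T$ and $\pt T$ are rectifiable with finite $M_g$. Given an
orthonormal basis, let $|\nu|_1$ be the sum of the absolute values of the coordinates of a
multivector $\nu$, and set
\[
A(T):=\int_\Sigma g(m)\,|\nu|_1\di\Ha^j\qquad\text{for a rectifiable $j$-current }
T=(m,\nu,\Sigma).
\]
Like $M_g$, the functional $A$ is subadditive, and it satisfies~\eqref{eq:push} with
$|\cdot|_1$ in place of $|\cdot|$. Moreover $M_g\le A\le C(n)M_g$.

\begin{lemma}\label{lem:def}
Let $T\in\NN$ be a $k$-current and let $\beta>0$. Then $T=P+Q+\pt R$, where $P$ is
polyhedral, $Q$ and $R$ are rectifiable, all three are supported within distance $\beta$
of $\supp T$, and
\[
M_g(P)\le A(T)+\beta,\qquad M_g(Q)+M_g(R)\le\beta .
\]
If $\pt T$ is polyhedral, then so is $Q$.
\end{lemma}

\begin{proof}
\textit{Step 1. (Rounding one coordinate.)}
Fix a coordinate $x_i$, a mesh $\delta>0$ and a shift $t\in(0,\delta)$. For $l\in\Z$ put
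$c_l=t+l\delta$ and $b_l=c_l+\delta/2$. The homotopy
$h_l(s,x)=x-(1-s)(x_i-c_l)e_i$ joins the projection onto $\{x_i=c_l\}$ to the identity.
For $S=(m,\nu,\Sigma)\in\NN$ of dimension $j$, let $S_l=S\restr\{b_{l-1}\le x_i<b_l\}$ and
define
\[
HS:=\sum_lh_{l\#}(\cur{0,1}\times S_l),\qquad \Pi S:=S-\pt HS-H\pt S .
\]
The sum is finite. Clearly $\pt\Pi S=\Pi\pt S$, and $HS$ and $\Pi S$ are supported within
distance $\delta$ of $\supp S$. By~\eqref{eq:push},
\begin{equation}\label{eq:Hbound}
M_g(HS)\le\delta\,M_g(S).
\end{equation}
A convex polytope lying on one side of $\{x_i=c_l\}$ sweeps out a convex polytope under
$h_l$. So $HS$, and hence $\Pi S$, are polyhedral whenever $S$ is.

For a.e.\ $t$, formula~\eqref{eq:hyper} gives $\pt S_l=(\pt S)_l+W_l-W_{l-1}$, where
$W_l=\langle S,x_i,b_l\rangle$ (and $W_l=0$ if $j=0$). Apply~\eqref{eq:hom} to each $S_l$
and sum over $l$. The two homotopies $h_l$ and $h_{l+1}$ acting on $W_l$ combine into one
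prism. Writing the variable $x_i$ first, and denoting by $\pi$ the projection that forgets
it, we obtain
\begin{equation}\label{eq:Pi}
\Pi S=\sum_l\cur{c_l}\times\pi_\#S_l+\sum_l\cur{c_l,c_{l+1}}\times\pi_\#W_l .
\end{equation}
With $\nu=\nu'+e_i\wedge\nu''$ as in Subsection~\ref{ssec:slices}, it follows that
\[
A(\Pi S)\le\int_\Sigma g(m)|\nu'|_1\di\Ha^j+\delta\sum_lA(W_l)=:\alpha_S(t).
\]
By the coarea formula, the mean of $\delta\sum_lA(W_l)$ over $t\in(0,\delta)$ is
$\int_\R A(\langle S,x_i,b\rangle)\di b=\int_\Sigma g(m)|\nu''|_1\di\Ha^j$. Since
$|\nu'|_1+|\nu''|_1=|\nu|_1$, the mean of $\alpha_S$ is exactly $A(S)$.

Apply this to $S$ and to $\pt S$, and set $\Phi(S):=A(S)+\sqrt\delta\,A(\pt S)$. For all
$t$ in a set of positive measure we get
\begin{equation}\label{eq:Phi}
\Pi S\in\NN\qquad\text{and}\qquad\Phi(\Pi S)\le\Phi(S).
\end{equation}

\noindent\textit{Step 2. (Rounding all coordinates.)}
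Let $T^0=T$ and $T^i=\Pi_iT^{i-1}$ for $i=1,\dots,n$, where $\Pi_i$ and $H_i$ act on $x_i$
with a shift satisfying~\eqref{eq:Phi}. Then $T=P+Q+\pt R$ with
\[
P:=T^n,\qquad Q:=\sum_iH_i\,\pt T^{i-1},\qquad R:=\sum_iH_iT^{i-1}.
\]
By~\eqref{eq:Hbound} and~\eqref{eq:Phi},
\[
M_g(P)\le\Phi(T),\qquad M_g(Q)\le n\sqrt\delta\,\Phi(T),\qquad M_g(R)\le n\delta\,\Phi(T).
\]
As $\Phi(T)\to A(T)$ when $\delta\dw0$, the required bounds hold for small $\delta$, and so
does the condition on the supports. If $\pt T$ is polyhedral, then so is each
$\pt T^i=\Pi_i\pt T^{i-1}$, and hence so is $Q$.

It remains to see that $P$ is polyhedral. We claim that $T^i$ is a finite sum of currents
$F\times W$, where $F$ is a product of $i$ points or intervals and $W$ is a rectifiable
current in $\R^{n-i}$. This is trivial for $i=0$. Restriction to slabs, slicing and
projection in the variable $x_{i+1}$ act only on the factors $W$, up to sign.
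So~\eqref{eq:Pi} gives the claim for $i+1$, provided the shift avoids a null set, as we may
assume. For $i=n$ the factors $W$ are real numbers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
It suffices to find polyhedral $P_j$ supported in $\Om$, with $\pt P_j=\pt\s_0$, which
converge to $\s$ as distributions and satisfy $\limsup_jM_g(P_j)\le M_g(\s)$. Indeed, the
masses are then bounded, and $M(\s)\le\liminf_jM(P_j)$ yields
$\limsup_jM_f(P_j)\le M_f(\s)$.
\medskip

\noindent\textit{Step 1. (Moving away from $\pt\Om$.)}
Assume $0\in\Om$ and let $h(s,x)=sx$. For $\lambda\in(0,1)$, the current
\[
T:=h(\lambda,\cdot)_\#\s+h_\#(\cur{\lambda,1}\times\pt\s_0)
\]
has compact support in $\Om$ by convexity, and $\pt T=\pt\s_0$ by~\eqref{eq:hom}. Moreover
$M_g(T)\le M_g(\s)+C(1-\lambda)$, and $T\rwstar\s$ as $\lambda\uparrow1$. So it is enough
to approximate $T=(m,\nu,\Sigma)\in\NN$. Fix $\beta>0$. Below, $C$ depends only on $n$.
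\medskip

\noindent\textit{Step 2. (Aligning the axes.)}
Continuous maps are dense in $L^1(g(m)\Ha^k\restr\Sigma)$. Hence, if $D_1,\dots,D_N$ are
the half-open cubes of a sufficiently fine grid that meet $\supp T$, there are unit simple
$k$-vectors $\xi_l$ with
\[
\sum_l\int_{\Sigma\cap D_l}g(m)\,|\nu-\xi_l|\di\Ha^k\le\beta .
\]
By~\eqref{eq:hyper} and the coarea formula, applied in each direction in turn, we can
position the grid so that every $T_l:=T\restr D_l$ belongs to $\NN$. Apply
Lemma~\ref{lem:def} to $T_l$ with tolerance $\beta/N$, in a basis where
$\xi_l=e_1\wedge\dots\wedge e_k$. In that basis $|\nu|_1\le1+C|\nu-\xi_l|$. Summing over
$l$, we get $T=P'+Q'+\pt R'$ with $P'$ polyhedral and
\[
M_g(P')\le M_g(T)+C\beta,\qquad M_g(Q')+M_g(R')\le\beta .
\]

\noindent\textit{Step 3. (Repairing the boundary.)}
The boundary $\pt Q'=\pt\s_0-\pt P'$ is polyhedral, so $Q'\in\NN$. Lemma~\ref{lem:def}
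with tolerance $\beta$ gives $Q'=P''+Q''+\pt R''$, where both $P''$ and $Q''$ are
polyhedral. The polyhedral current $P:=P'+P''+Q''$ then satisfies
\[
T-P=\pt(R'+R''),\qquad M(R'+R'')\le2\beta,\qquad M_g(P)\le M_g(T)+C\beta,
\]
and is supported within distance $2\beta$ of $\supp T$. Thus $\pt P=\pt\s_0$, and we
conclude by letting $\beta\dw0$.
\end{proof}

\end{document}
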